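\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Compact self-dual manifolds whose twistor spaces carry meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{abstract}
In this paper we study compact self-dual 4-manifolds $M$ whose twistor space $Z$ has positive algebraic dimension $a(Z)$.
We show that $M$ is finitely covered by a flat torus or a Ricci-flat K3 surface, or is homeomorphic to $n\CP^2$, or has a finite cover homeomorphic to $(S^1\times S^3)\,\#\,n\CP^2$.
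This removes the exceptional case left in A.\,Fujiki's classification.
When $a(Z)=2$ and $M$ is not simply connected, we determine the conformal structure as well: it is conformally flat, and a finite cover is a Hopf surface.
When $a(Z)=2$ and $Z$ has a non-zero holomorphic vector field, we show that $b_2(M)\le 20$.
In particular, for $n>20$ no $U(1)$-invariant self-dual metric on $n\CP^2$ has a twistor space of algebraic dimension two.
\end{abstract}

\maketitle

\section{Introduction}
The twistor space $Z$ of a compact self-dual 4-manifold $M$ is a compact complex threefold \cite{AHS}, and the existence of meromorphic functions on it strongly restricts $M$.
F.\,Campana \cite{C91} proved that if the algebraic dimension $a(Z)$ is three, then $M$ is homeomorphic to a connected sum $n\CP^2$.
A.\,Fujiki \cite{F02} determined the topology of $M$ when $a(Z)$ is two or one, apart from an exceptional case with $a(Z)=1$.

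Examples with $a(Z)=2$ are scarce.
They exist over certain Hopf surfaces \cite{F00} and over $4\CP^2$ \cite{CK99}, and some of the latter admit a $\C^*$-action \cite{HI00}.
Their existence over $n\CP^2$ for every $n>4$ was stated in \cite{F04}.
But N.\,Honda and B.\,Kreu\ss ler \cite{HK17} showed that for $n>4$ such a space cannot have a pencil of half-anticanonical divisors, as those spaces do, and this reopened the existence problem (see also \cite[\S 1.1]{Hon18}).

In this paper we prove three results on these questions.
The first (Theorem \ref{thm-1}) is the topological classification with no exception.
If $a(Z)>0$, then $M$ is finitely covered by a flat torus or a Ricci-flat K3 surface, or is homeomorphic to $n\CP^2$, or has a finite cover homeomorphic to $(S^1\times S^3)\,\#\,n\CP^2$.
The second (Theorem \ref{thm-2}) settles the case $a(Z)=2$ for manifolds which are not simply connected.
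These are conformally flat and finitely covered by Hopf surfaces, so no summand $\CP^2$ can appear.
The third (Theorem \ref{thm-3}) says that if $a(Z)=2$ and $Z$ has a non-zero holomorphic vector field, then $b_2(M)\le 20$.
Thus for metrics with continuous symmetry the existence problem has a negative answer for all but finitely many $n$.
We do not settle it for metrics on $n\CP^2$ without symmetry.

The use of a quotient surface for our third result was suggested by Honda's study \cite{Hon07} of a series of Moishezon twistor spaces with $\C^*$-action.
He assembles anticanonical divisors from the components of the members of an invariant pencil, and examines them on a general member.
They map $Z$ onto a surface fibered in conics, whose singular fibers correspond to the members which split into two conjugate divisors.
We work with a pencil which is supplied by the algebraic reduction, and whose degree is not known in advance.
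The real structure still forces the canonical class to be a combination of the members.
When $a(Z)=1$ this controls the general member.
When $a(Z)=2$ it bounds the number of members which split.

In Section 2 we collect properties of divisors and algebraic reductions.
In Section 3 we prove the topological classification.
The approach to $\pi_1(M)$ through the algebraic reduction follows Campana and Fujiki, and outside the exceptional case the result is theirs.
We treat all fibers together, and handle those of class VII by a theorem of G.\,Dloussky \cite{Dl06}, which is later than \cite{F02}.
In Section 4 we prove the second result by counting divisors on cyclic coverings.
In Section 5 we prove the third.
In Section 6 we compare our spaces with known examples and state what remains open.

\bigskip\noindent
{\bf Notations and Conventions.}
$M$ is a compact connected oriented 4-manifold with a self-dual conformal structure, and $0\,\CP^2$ means $S^4$.
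We write $\pi:Z\to M$ for the twistor fibration, $\sigma$ for the real structure, and $F=(-1/2)K_Z$.
A {\em line} is a small deformation of a fiber of $\pi$, not necessarily real, and is denoted by $L$. So $F\cdot L=2$.
For a divisor $D$ we put $\ol D=\sigma(D)$, and $[D]$ is its class in $H^2(Z,\Q)$.
A divisor and its strict transform are denoted by the same letter.
We say that $M$ is {\em of positive type} if its conformal class contains a metric of positive scalar curvature.
Coverings are unramified.
For the classification of surfaces and for elliptic fibrations we refer to \cite{BHPV}.

\section{Divisors and algebraic reductions of twistor spaces}

We first recall some known facts.
Suppose $a(Z)>0$.
Then either $M$ is of positive type, or $a(Z)=1$ and a finite cover of $M$ is conformal to a flat torus or to a Ricci-flat K3 surface with the reversed orientation \cite{G91,P91}.
If $M$ is of positive type, the intersection forms of $M$ and of all its finite covers are positive definite \cite{LB86}.
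In that case every class in $\pi^*H^2(M,\Z)$ is the Chern class of a holomorphic line bundle \cite{AHS}.
We always have $H^1(Z,\mathscr O)\simeq H^1(M,\C)$ \cite{Hi80}.

The real structure acts on the two summands of
$H^2(Z,\Q)=\Q F\oplus\pi^*H^2(M,\Q)$
by $-1$ and $+1$ respectively, and $[\ol D]=-\sigma^*[D]$.
Therefore any divisor satisfies
\begin{equation}\label{real}
[D+\ol D]=(D\cdot L)\,F.
\end{equation}
Since a line has normal bundle $\mathscr O(1)^{\oplus 2}$, its deformations through any one of its points fill an open subset of $Z$.
Also a general line misses a given analytic subset of codimension two.

\begin{prop}\label{prop-dom}
Let $W$ be a compact connected smooth surface, and $W\to Z$ a holomorphic map whose image is a divisor $D$.
Then $D\cdot L>0$, and the image of $\pi_1(W)$ has finite index in $\pi_1(Z)=\pi_1(M)$.
\end{prop}

\noindent Proof.
Some line through a point of $D$ is not contained in $D$. Hence $D\cdot L>0$.
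So the composition $W\to M$ has non-zero degree.
Such a map cannot lift to an infinite covering of $M$.
\proofend

\bigskip
Let $f:Z'\to Y$ be an algebraic reduction.
Here $Z'$ is a smooth modification of $Z$, $Y$ is a projective manifold of dimension $a(Z)$, the fibers of $f$ are connected, and all meromorphic functions on $Z$ come from $Y$.
If $\mathscr E$ is a coherent sheaf on $Z'$, then $f_*\mathscr E$ is an algebraic coherent sheaf.
So by generic base change we have the following standard principle (cf.\,\cite[\S 12]{U}):
\begin{itemize}
\item[$(*)$] every section of $\mathscr E$ on a general fiber extends to a meromorphic section of $\mathscr E$ on $Z'$.
\end{itemize}
As meromorphic functions are constant on the fibers, a line bundle on $Z'$ has at most one independent section on a general fiber.

Suppose now $a(Z)=2$.
It follows that every line bundle on $Z'$ has degree zero on the fibers.
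Hence a general fiber $E$ is an elliptic curve, and no divisor of $Z'$ dominates $Y$.
In particular there is a non-empty Zariski open set $Y^\circ\subset Y$ over which $f$ is a submersion and $Z'\to Z$ is an open embedding.
By $(*)$, a line bundle which is trivial on general fibers is associated to a divisor.

A general line $L$ lifts to $Z'$ and meets $f^{-1}(Y^\circ)$, so it is not contained in a fiber.
Let $W_L$ be a resolution of the main component of $L\times_YZ'$.
This is an elliptic surface over $L\simeq\CP^1$ with a section.
Therefore $W_L$ is projective, and $\pi_1(E)\to\pi_1(W_L)$ is surjective.
The image of $W_L$ in $Z$ is a divisor.

\section{Topology of the self-dual manifolds}

We begin with the fibers in the case $a(Z)=1$.
Since lines dominate $Y$, we have $Y\simeq\CP^1$.

\begin{prop}\label{prop-fiber}
Suppose $a(Z)=1$. Let $S$ be a very general fiber of $f$, and $S_0$ a minimal model of $S$.
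Then (i) $\kappa(S)\le 0$, (ii) $S_0$ is not ruled over a curve of genus at least two, (iii) if $S_0$ is of class VII and $b_2(S_0)>0$, then $\pi_1(S)\simeq\Z$.
\end{prop}

\noindent Proof.
Applying $(*)$ to the multiples of $K_{Z'}$, we obtain (i).

If (ii) fails, then $S$ has two independent holomorphic 1-forms.
By $(*)$ they extend to meromorphic sections of $\Omega^1_{Z'/Y}$.
The wedge product of these sections vanishes, since general fibers have $p_g=0$.
So their ratio is a meromorphic function on $Z'$ which is not constant on $S$.
This is a contradiction.

For (iii), note that the images of the fibers form a pencil on $Z$ which is preserved by $\sigma$.
By \eqref{real}, the class of a member is a positive rational multiple of $-K_Z$.
Hence $c_1(Z')$ is a rational combination of $[S]$ and exceptional divisors.
As $S$ has trivial normal bundle, $c_1(S)$ is the class of a $\Q$-divisor.
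Pushing it forward, we can write
$$
c_1(S_0)=[A]-[B]\quad\text{in } H^2(S_0,\Q),
$$
where $A$ and $B$ are effective $\Q$-divisors without common components.

The intersection form of $S_0$ is negative definite and $S_0$ has no $(-1)$-curve.
So by adjunction $K_{S_0}\cdot C\ge 0$ for every curve $C$.
Therefore
$$
0\le K_{S_0}\cdot B=B^2-A\cdot B\le B^2,
$$
and this gives $[B]=0$.
Topologically trivial line bundles on a class VII surface are flat.
Consequently $H^0(-mK_{S_0}\otimes\mathscr N)\ne0$ for some $m>0$ and some flat line bundle $\mathscr N$.
By \cite{Dl06}, a minimal class VII surface with $b_2>0$ which has this property contains a global spherical shell.
Such a surface deforms to a blown-up primary Hopf surface \cite{Ka78}, so its fundamental group is $\Z$.
\proofend

\begin{prop}\label{prop-pi1}
If $M$ is of positive type and $a(Z)>0$, then $\pi_1(M)$ is trivial or contains $\Z$ with finite index.
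\end{prop}

\noindent Proof.
The case $a(Z)=3$ is in \cite{C91}.
If $a(Z)=2$, we apply Prop.\,\ref{prop-dom} to $W_L$.
It shows that the image of $\pi_1(E)\simeq\Z^2$ has finite index in $\pi_1(M)$.

If $a(Z)=1$, the image of $\pi_1(S)$ has finite index for the same reason.
A minimal class VII surface with $b_2=0$ is a Hopf surface or an Inoue surface \cite{T94}.
So by Prop.\,\ref{prop-fiber} and the classification of surfaces, one of the following holds.
\begin{itemize}
\item[(a)] $\pi_1(S)$ contains $\Z^k$ with finite index for some $k\le2$.
\item[(b)] $S_0$ is a torus, a hyperelliptic surface, a Kodaira surface or an Inoue surface. It is then aspherical, and $\pi_1(S)$ is torsion-free and virtually polycyclic of Hirsch length 4.
\end{itemize}
Thus in all cases $\pi_1(M)$ is virtually polycyclic of Hirsch length $h\le 4$.

Suppose $h=4$.
Then we are in case (b), and the kernel of $\pi_1(S)\to\pi_1(M)$ is finite, hence trivial.
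Let $\hat M$ be the finite cover corresponding to the image.
There is a map $\hat M\to S_0$ such that $S\to\hat M\to S_0$ is homotopic to the blowing-down.
So this map has non-zero degree.
But a closed 4-manifold of positive scalar curvature admits no map of non-zero degree to a closed aspherical 4-manifold \cite{CLL}.

Suppose $h=2$ or $3$.
Then some finite cover $\hat M$ has the same fundamental group as $N$, where $N$ is a 2-torus or an orientable 2-torus bundle over a circle.
We have $H^2(N,\Q)\ne0$ and $H^4(N,\Q)=0$.
The classifying map $\hat M\to N$ is injective on $H^2$.
So $H^2(\hat M,\Q)$ has a non-zero class of square zero, which contradicts definiteness.

Hence $h\le1$.
If $\pi_1(M)$ is finite, then $M$ and its universal cover both have $b_1=b_2^-=0$, so both satisfy $\chi-\tau=2$.
Since $\chi-\tau$ is multiplicative under coverings, $\pi_1(M)$ is trivial.
\proofend

\begin{thm}\label{thm-1}
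Let $M$ be a compact self-dual manifold whose twistor space has positive algebraic dimension.
Then one of the following holds.
(i) A finite cover of $M$ is conformal to a flat torus or to a Ricci-flat K3 surface with the reversed orientation.
(ii) $M$ is homeomorphic to $n\CP^2$ for some $n\ge0$.
(iii) A finite cover of $M$ is homeomorphic to $(S^1\times S^3)\,\#\,n\CP^2$ for some $n\ge0$.
\end{thm}

\noindent Proof.
We may suppose that $M$ is of positive type.
By Donaldson's theorem \cite{Do87}, the intersection forms of $M$ and of its finite covers are diagonalizable.
If $M$ is simply connected, (ii) follows from Freedman's theorem.

Otherwise, by Prop.\,\ref{prop-pi1}, we may suppose $\pi_1(M)=\Z$.
Put $n=b_2(M)$.
Then $H=\pi_2(M)$ is a free $\Z[x,x^{-1}]$-module of rank $n$ with a unimodular Hermitian form $\lambda$.
This form determines the homeomorphism type of the smooth manifold $M$ \cite[\S 10.7]{FQ}.
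So it suffices to find an orthonormal basis for $\lambda$.
As in \cite{FHMT}, we use the $N$-fold cyclic cover.
Its intersection form is defined on $H_N=H/(x^N-1)H$ by the constant coefficient of $\lambda$ in $\Z[x]/(x^N-1)$.

Let $A(x)$ be a matrix of $\lambda$, and let $p\ge1$ bound the absolute values of the exponents in it.
On the unit circle $A(\zeta)$ is invertible, and $A(1)$ is positive definite.
Hence $A(\zeta)\ge c$ there for some $c>0$.
By Parseval's identity, a vector $v\in H_N$ of square one has at most $1/c$ non-zero coefficients.
Its support in $\Z/N$ cannot be divided into two non-empty sets at distance greater than $p$, because $v$ would then be an orthogonal sum of two non-zero vectors.
So the support lies in an arc of length $p/c$.

Take $N>4(p/c+p)$.
Then the group $\{\pm x^i\}$ of order $2N$ acts freely on the $2Nn$ vectors of square one.
From each orbit choose a vector supported in $[0,p/c]$, and lift these to $v_1,\dots,v_n\in H$ with the same supports.
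We have $\lambda(v_i,v_j)\equiv\delta_{ij}$ modulo $x^N-1$.
The exponents on the left are less than $N/2$ in absolute value, so $\lambda(v_i,v_j)=\delta_{ij}$.
Hence the $v_i$ span a unimodular submodule of rank $n$, which must be $H$.
\proofend

\section{Twistor spaces of algebraic dimension two which are not simply connected}

In this section we suppose that $a(Z)=2$ and $\pi_1(M)\ne1$.
Then $M$ is of positive type.
By Prop.\,\ref{prop-pi1} and its proof, the image of $\pi_1(E)$ contains an infinite cyclic group of finite index in $\pi_1(M)$.
Finite coverings do not change the algebraic dimension.
So after replacing $M$ by the corresponding cover, and $f$ by the Stein factorization, we have
\begin{equation}\label{onto}
\pi_1(Z)\simeq\Z,\quad\text{and}\quad\pi_1(E)\lra\pi_1(Z)\ \text{ is surjective.}
\end{equation}

\begin{prop}\label{prop-span}
Under \eqref{onto}, the space $H^2(Z,\Q)$ is spanned by the classes of divisors.
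\end{prop}

\noindent Proof.
Let $u$ be a generator of $H^1(Z,\Z)$.
On a fiber $E$ over $Y^\circ$, choose a positively oriented basis $\gamma_1,\gamma_2$ of $H_1(E,\Z)$ with $u(\gamma_1)=0$ and $u(\gamma_2)=1$.
Then $\gamma_1$ is unique, and $\gamma_2$ is unique modulo $\gamma_1$.
So if $\tau$ is the period ratio, $e^{2\pi i\tau}$ is a single-valued bounded holomorphic function on $Y^\circ$.
It extends to $Y$, and hence is constant.
Thus $\tau$ is locally constant, and the monodromy, which can only translate $\tau$, is trivial.
In particular all the curves $\Pic^0(E)$ are identified with one elliptic curve $E_0$.

Let $\mathscr L$ be a holomorphic line bundle on $Z$.
Its restrictions to the fibers define a holomorphic map $\varphi:Y^\circ\to E_0$.
For a general line $L$, the pull-back of $\mathscr L$ to the projective surface $W_L$ is algebraic.
So $\varphi\circ f|_L$ is a rational map from $\CP^1$ to $E_0$, and is constant.
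The deformations of $L$ through a general point of $L$ fill an open set.
Hence $\varphi$ is constant.

The class $u|_E$ is real and non-zero, so it spans $H^1(E,\mathscr O_E)$.
Therefore the flat line bundles $\exp(cu)$, $c\in\C$, restrict to all the elements of $E_0$.
After tensoring with one of them, $\mathscr L$ becomes trivial on general fibers, and hence is associated to a divisor.
This does not change its Chern class.
Since Chern classes span $H^2(Z,\Q)$, we obtain the claim.
\proofend

\begin{thm}\label{thm-2}
Let $M$ be a compact self-dual manifold with $a(Z)=2$ which is not simply connected.
Then $M$ is conformally flat, and a finite cover of $M$ is conformal to a Hopf surface $(\mathbf R^4\setminus\{0\})/\Z$, where $\Z$ is generated by a linear similarity.
\end{thm}

\noindent Proof.
We may suppose \eqref{onto}.
Choose a curve $B\subset Y$ which contains $Y\setminus Y^\circ$ and whose components span the N\'eron--Severi group of $Y$.
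Let $D_1,\dots,D_k$ be the prime divisors of $Z$ lying over $B$.
By Prop.\,\ref{prop-dom}, the fundamental group of a resolution of $D_i$ has an image of finite index in $\pi_1(Z)$.
Let $\nu_i$ be this index.

Let $Z_N\to Z$ be the $N$-fold cyclic cover, which is the twistor space of the cover $M_N\to M$.
By \eqref{onto}, the induced map from $Z_N$ to $Y$ has connected general fibers.
So it is an algebraic reduction, and $Z_N$ again satisfies \eqref{onto}.

A prime divisor of $Z_N$ which does not lie over $B$ is, over $Y\setminus B$, the full inverse image of a curve.
So its class is a combination of the classes of the prime divisors lying over $B$.
The inverse image of $D_i$ in $Z_N$ has at most $\nu_i$ irreducible components.
Therefore Prop.\,\ref{prop-span} gives
$$
b_2(Z_N)\le\nu_1+\dots+\nu_k\quad\text{for all } N.
$$
On the other hand, since $b_1(M_N)=1$, we have
$$
b_2(Z_N)=1+\chi(M_N)=1+N\,b_2(M).
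$$
Hence $b_2(M)=0$.
A self-dual metric on a manifold of signature zero is conformally flat, by the signature formula.
Finally, by Kuiper's classification \cite{Ku50}, a compact conformally flat 4-manifold with fundamental group $\Z$ is the quotient of $\mathbf R^4\setminus\{0\}$ by a linear similarity.
\proofend

\begin{cor}
If $n\ge1$, every twistor space over $(S^1\times S^3)\,\#\,n\CP^2$ has algebraic dimension at most one.
\end{cor}

\section{Twistor spaces of algebraic dimension two with $\C^*$-action}

In this section we suppose that $M$ is simply connected, $a(Z)=2$, and $Z$ has a non-zero holomorphic vector field.
We put $n=b_2(M)$.

The holomorphic vector fields on $Z$ form the complexification of the Lie algebra of conformal vector fields on $M$.
As $Z\ne\CP^3$, the conformal group of $M$ is compact by the Ferrand--Obata theorem.
So we obtain an effective $U(1)$-action on $M$.
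It induces a $\C^*$-action on $Z$ satisfying $\sigma(s z)=\ol s^{\,-1}\sigma(z)$ for $s\in\C^*$.
Since $H^1(\mathscr O_Z)=0$, a line bundle is determined by its Chern class.
Hence $\C^*$ acts on every complete linear system, and the system is spanned by invariant divisors.
In particular the function field $\C(Z)$ is generated by semi-invariant functions.

\begin{prop}\label{prop-field}
We have $\C(Z)=\C(t,y)$, where $t$ is invariant and $y$ is semi-invariant of some weight $d>0$.
\end{prop}

\noindent Proof.
Suppose that $\C^*$ acts trivially on $\C(Z)$.
Then it acts transitively on a general fiber $E$, so that $E\simeq\C^*/q^{\Z}$ for a unique $q$ with $0<|q|<1$.
The function $q$ is bounded and holomorphic on a Zariski open subset of $Y$, and hence is constant.
Thus $q$ acts trivially on $Z$.
But as $\chi(Z)\neq0$ there is a fixed point, and the tangent space there has a non-zero integral weight.
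This is a contradiction.

So the weights of semi-invariant functions form a group $d\,\Z$ with $d>0$.
If $y$ has weight $d$, then $\C(Z)=K_0(y)$, where the field $K_0$ of invariants has transcendence degree one.
Restriction to a general line embeds $K_0$ in $\C(L)$.
Hence $K_0=\C(t)$ by L\"uroth's theorem.
\proofend

\bigskip
Thus we can take $Y=\CP^1\times\CP^1$ and $f=(t,y)$.
By equivariance we can take $Y^\circ=U\times\C^*$ with $U\subset\CP^1$ Zariski open.
The function $t$ defines a pencil $\{S_c\}_{c\in\CP^1}$ on $Z$ without fixed components, and $\sigma$ permutes its members.
The next proposition shows that the reducible members have the same form as those in \cite{Hon07}.

\begin{prop}\label{prop-members}
(i) Every $\C^*$-invariant prime divisor is a component of some $S_c$.
(ii) A member with more than one component is of the form $m(D+\ol D)$ with $D$ prime.
(iii) If $k$ is the number of these reducible members, the classes of divisors span a subspace of $H^2(Z,\Q)$ of dimension at most $k$.
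\end{prop}

\noindent Proof.
Let $D$ be an invariant prime divisor and $S$ a general member.
By \eqref{real} there are positive integers $a,b$ and a meromorphic function $h$ with
$$
(h)=a(D+\ol D)-b(S+\ol S).
$$
The function $h$ is semi-invariant.
The function $\ol{\sigma^*h}$ has the same divisor and the opposite weight.
So the weight is zero, and $h\in\C(t)$.
Hence $a(D+\ol D)$ is a sum of members.
This gives (i), and shows that the member containing $D$ is supported in $D\cup\ol D$.
If it has two components, it equals its conjugate, and we obtain (ii).

Let $m_j(D_j+\ol D_j)$, $1\le j\le k$, be the reducible members.
By (i) and (ii), the subspace in (iii) is spanned by $F$ and the classes $[D_j-\ol D_j]$.
Write
$$
(y)=\sum_c a_cS_c+\sum_{j=1}^k b_j(D_j-\ol D_j),\qquad a_c,b_j\in\Q.
$$
Intersecting with $L$, we get $\sum a_c=0$, and so $\sum b_j[D_j-\ol D_j]=0$.
If all $b_j$ were zero, a power of $y$ would belong to $\C(t)$.
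Hence this relation is non-trivial, and (iii) follows.
\proofend

\bigskip
Next we construct an elliptic surface which takes the place of the quotient surface in \cite{Hon07}.
The $d$-th roots of unity preserve each fiber $E$.
They act on it by translations, since otherwise their fixed points would form a divisor dominating $Y$.
As $K_Z$ is trivial on the fibers, $Z$ has a non-zero meromorphic 3-form $\omega$, which we may take semi-invariant.
Write
$$
\omega=dt\wedge\frac{dy}{y}\wedge\eta,
$$
where $\eta$ is a holomorphic 1-form on each general fiber.
The $d$-th roots of unity fix $\omega$.
So after multiplying by a power of $y$ we can suppose that $\omega$ and $\eta$ are invariant.

The period lattice $\Lambda(t)$ of $\eta$ then depends only on $t$.
Its invariants $g_2(t)$ and $g_3(t)$ become rational functions when pulled back to a general line $L$, because $W_L$ is projective.
Hence they belong to $\C(t)$.
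Let $\mathscr T\to\CP^1$ be the relatively minimal elliptic surface with section defined by $g_2$ and $g_3$.
We denote by $r$ its Mordell--Weil rank, and by $e_c$ the Euler number of its fiber over $c$.

\begin{prop}\label{prop-count}
We have $n\le r+k-1$.
\end{prop}

\noindent Proof.
A line bundle $\mathscr L$ on $Z$ defines a point of $\Pic^0(E)\simeq\C/\Lambda(t)$ for each general fiber.
This point is independent of $y$, since $\eta$ and the isomorphism class of $\mathscr L$ are invariant.
It is rational in $t$, again because $W_L$ is projective.
Thus we obtain a homomorphism from $\Pic Z$, which has rank $n+1$, to the Mordell--Weil group of $\mathscr T$.
Elements of the kernel are associated to divisors.
So Prop.\,\ref{prop-members} (iii) gives $n+1\le r+k$.
\proofend

\bigskip
It remains to bound $r$ and $k$.
Let $D$ be a component of $S_c$.
By flattening, after blowing up $Y$ and $Z'$ we can suppose that $f$ maps $D$ onto a curve $\Gamma$.
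We say that $D$ is {\em elliptic} if a general fiber of $D\to\Gamma$ contains a curve of geometric genus one.
This does not depend on the model, and $D$ is elliptic if and only if $\ol D$ is.

Let $(v,w)$ be coordinates at a general point of $\Gamma=\{w=0\}$, and $R$ the inverse image of a general small disc $\{v={\rm const.}\}$.
This is a smooth elliptic surface over the disc.
If $e_c=0$, its monodromy is trivial and its $j$-invariant is bounded.
So in that case the central fiber of the relatively minimal model of $R$ is a multiple of a smooth elliptic curve.

\begin{prop}\label{prop-degree}
Let $\nu$ be the number of points $c$ such that $e_c=0$ and $S_c$ has no elliptic component.
Then $\sum_c e_c+12\nu<24$.
\end{prop}

\noindent Proof.
We compute the divisor of the invariant meromorphic section
$$
\Omega=(g_2^3-27g_3^2)\,\omega^{12}
$$
of $12K_Z$.
By Prop.\,\ref{prop-members} (i) it consists of components of members.
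Fix $c$ and a local coordinate $x$ on $\CP^1$ centered at $c$.
Multiplying $\eta$ by a function of $t$ does not change $\Omega$.
Choose a multiple $\eta_c$ whose Weierstrass equation is minimal at $c$.
Its discriminant $\Delta_c$ has order $e_c$, and
\begin{equation}\label{Omega}
\Omega=\Big(\frac{dt}{dx}\Big)^{12}\Delta_c\,\omega_c^{12},\qquad\omega_c=dx\wedge\frac{dy}y\wedge\eta_c.
\end{equation}
Let $D$ be a component of $S_c$ of multiplicity $m_D=\ord_Dx$.
We claim that $\ord_D\omega_c\ge0$, and that $\ord_D\omega_c\ge m_D$ if $e_c=0$ and $D$ is not elliptic.

The form $(dx/x)\wedge(dy/y)$ has at most a simple pole along $\Gamma$.
So $\omega_c$ is a holomorphic multiple of $dv\wedge x\theta$, where $\theta=(dw/w)\wedge\eta_c$.
By Kodaira's description of the periods near a singular fiber,
$$
\Big|\int_E\eta_c\wedge\ol\eta_c\Big|=O(|x|^{-5/3}),
$$
the extreme case being type $\mathrm{II}^*$.
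Since $x$ vanishes on $\Gamma$, the 2-form $x\theta$ is square integrable on $R$, and hence holomorphic.
This proves the first claim.

If $e_c=0$, the above integral is bounded.
Then $|w|^{\varepsilon}\theta$ is square integrable for all $\varepsilon>0$.
So on the relatively minimal model of $R$, the form $\theta$ has at most a simple pole along a smooth curve.
The pull-back of such a form has no pole along any exceptional curve.
If $D$ is not elliptic, then $D\cap R$ consists of exceptional curves, and the second claim follows.

Put $\delta=S_c\cdot L=\sum_D m_D(D\cdot L)$, which is positive and independent of $c$.
The form $dt$ has a double pole at $\infty$, and every $D\cdot L$ is positive.
Hence \eqref{Omega} and the two claims give
$$
-48=12K_Z\cdot L\ \ge\ \delta\Big(-24+\sum_ce_c+12\nu\Big).
$$
This implies the proposition.
\proofend

\bigskip
The reducible members with $e_c=0$ and with elliptic components are not detected by this computation.
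To bound their number we use $H_3(Z,\Q)=0$, which holds because $M$ is simply connected.

\begin{prop}\label{prop-tube}
There is at most one point $c$ such that $e_c=0$ and $S_c$ is a reducible member with elliptic components.
\end{prop}

\noindent Proof.
All (co)homology groups in this proof have rational coefficients.
Let $\mathscr D$ be the union of the reducible members.
For each point $c$ as in the statement we construct a class $\kappa_c\in H_2(Z\setminus\mathscr D)$.
We then show that these classes are linearly independent, and that all of them are multiples of the class $[E]$ of a fiber.

Write $S_c=m(D+\ol D)$.
Let $P$ be a small punctured disc about $c$, and put $Z_c=f^{-1}(P\times\C^*)\subset Z\setminus\mathscr D$.
Since $e_c=0$, this is a torus bundle with trivial monodromy.
Retraction of $R$ onto its central fiber identifies $H_1(E)$ with $H_1$ of a general fiber of $D\to\Gamma$.
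So a resolution $\tilde D$ of $D$ is an elliptic surface over the normalization $\tilde\Gamma$ of $\Gamma$, with constant periods and trivial monodromy.
Its singular fibers are therefore blown-up multiples of smooth elliptic curves.
In the Leray spectral sequence of this fibration, the differential $H^1(E)\to H^2(\tilde\Gamma)$ has a non-zero kernel for dimension reasons.
Hence $H_1(E)\to H_1(\tilde D)$ is non-zero.
The same is true for $\ol D$.

Choose $\gamma\in H_1(E)$ outside the kernels of both maps.
After multiplying $\gamma$ by an integer, we represent it by a loop in a general fiber of $D$.
We can take the loop in the smooth locus of $\mathscr D$ and away from the center of $Z'\to Z$.
Let $T\subset Z_c$ be the 2-torus formed by small normal circles to $D$ along this loop.
Define $T'$ in the same way from $\ol D$ and the same class $\gamma$, and put $\kappa_c=[T]-[T']$.

Since $H_3(Z)=0$, the boundary map
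$$
H^3(\mathscr D)\simeq H_3(Z,Z\setminus\mathscr D)\lra H_2(Z\setminus\mathscr D)
$$
is injective.
The solid torus bounded by $T$ defines an element of $H^3(\mathscr D)$.
Its pull-back to $\tilde D$ is Poincar\'e dual to $\gamma$, and hence is non-zero.
Its pull-back to a resolution of any other component is zero.
The same holds for $T'$.
Therefore the classes $\kappa_c$ are linearly independent.

Next we use the Serre filtration of $H_2(Z_c)$.
Its first step is spanned by $[E]$, and its next graded piece is $H_1(P\times\C^*)\otimes H_1(E)$.
The tori $T$ and $T'$ can be taken over punctured discs, so their classes lie in the second step.
A normal circle to $D$ maps to the class $(m,\ord_Dy)\in H_1(P\times\C^*)$.
Hence the image of $\kappa_c$ in the graded piece is
$$
(m,\ord_Dy)\otimes\gamma-(m,\ord_{\ol D}y)\otimes\gamma=(0,\ \ord_Dy-\ord_{\ol D}y)\otimes\gamma.
$$
The torus $U(1)\cdot\gamma$ swept out by $\gamma\subset E$ has image $(0,d)\otimes\gamma$.
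So $\kappa_c$ is a combination of $[E]$ and $[U(1)\cdot\gamma]$.

Finally, since $H^1(Z)=0$, residues identify $H^1(Z\setminus\mathscr D)$ with the space of relations among the classes of the components of $\mathscr D$.
A multiple of each relation is the divisor of a meromorphic function $h$.
So $H^1(Z\setminus\mathscr D)$ is spanned by classes $d\log h/2\pi i$.
These vanish on $\gamma$, because $h$ is constant on $E$.
Thus $\gamma=0$ in $H_1(Z\setminus\mathscr D)$.
As $Z\setminus\mathscr D$ is $U(1)$-invariant, $[U(1)\cdot\gamma]=0$ in $H_2(Z\setminus\mathscr D)$.
Hence $\kappa_c\in\Q[E]$, as required.
\proofend

\begin{thm}\label{thm-3}
Let $Z$ be a compact twistor space with $a(Z)=2$ which has a non-zero holomorphic vector field.
Then $M$ is either finitely covered by a conformally flat Hopf surface, or homeomorphic to $n\CP^2$ with $n\le20$.
\end{thm}

\noindent Proof.
By Theorems \ref{thm-1} and \ref{thm-2}, it suffices to bound $n$ when $M$ is simply connected.
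The sum $\sum e_c$ is the Euler number of $\mathscr T$, and is divisible by 12.
So by Prop.\,\ref{prop-degree} it is $0$ or $12$.
Let $l$ be the number of singular fibers of $\mathscr T$.
By Prop.\,\ref{prop-tube} we have $k\le l+\nu+1$.

If the sum is $0$, then $\mathscr T$ is a product.
So $r=l=0$ and $\nu\le1$, and Prop.\,\ref{prop-count} gives $n\le1$.
If the sum is $12$, then $\mathscr T$ is a rational elliptic surface.
So $r\le8$, $l\le12$ and $\nu=0$, and Prop.\,\ref{prop-count} gives $n\le r+l\le20$.
\proofend

\section{Examples, comparison with Moishezon twistor spaces, and open cases}

\noindent
{\bf (6.1)}
Both alternatives of Theorem \ref{thm-3} occur.
The algebraic reductions of the twistor spaces of Hopf surfaces are described in \cite{F00}.
By Theorem \ref{thm-2}, up to finite coverings these account for all compact twistor spaces with $a(Z)=2$ which are not simply connected.
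Examples with $\C^*$-action over $4\CP^2$ are given in \cite{HI00}.

\bigskip\noindent
{\bf (6.2)}
There is no analogue of Theorem \ref{thm-3} for $a(Z)=3$ or $a(Z)=1$.
The Moishezon twistor spaces with $\C^*$-action in \cite{Hon07} exist for all $n\ge2$.
Their quotient surface does not depend on $n$, and $n$ grows with the number of discriminant curves of the quotient map.
The divisors over these curves are invariant, but they are not contained in members of the pencil.
Prop.\,\ref{prop-members} (i) rules out such divisors when $a(Z)=2$.

For every $n\ge5$, Honda \cite{Hon15} constructed twistor spaces with $\C^*$-action and $a(Z)=1$ which carry a pencil of elliptic ruled surfaces.
One member of his pencil is a conjugate pair of surfaces bimeromorphic to Hopf surfaces.
It is the model for the reducible members considered in Prop.\,\ref{prop-tube}.

\bigskip\noindent
{\bf (6.3)}
We do not claim that the bound $20$ is optimal.
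Also, our proof obtains the pencil from the $\C^*$-action.
It does not decide whether $n$ is bounded for twistor spaces over $n\CP^2$ with $a(Z)=2$ and no holomorphic vector field.

\end{document}
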